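\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Heat Flux and Stochastic Completeness of Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Wojciechowski's theorem that a locally finite, connected graph is stochastically complete when the reciprocals of the maximal valences on spheres have a divergent sum. The proof consists of summing the heat equation over balls. It uses no $\lambda$-harmonic functions, no maximum principle and no probability. The same summation yields the companion criterion for incompleteness, and hence the optimality of the theorem. A short proof of the accompanying condition for empty essential spectrum is also included.
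\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the conservation of heat on infinite, locally finite, connected graphs. Let $M(r)$ be the largest valence at distance $r$ from a fixed vertex. The main theorem of Wojciechowski's paper \cite{Woj09} asserts that, if $\sum_r 1/M(r)=\infty$, then the heat kernel has total mass one at all times. Such a graph is called stochastically complete, and on it a bounded solution of the heat equation is determined by its initial values.

The proof in \cite{Woj09} has two stages. A loss of heat is first converted, by a Laplace transform, into a bounded positive solution of $\Delta v=\lambda v$ with $\lambda<0$. Any positive solution is then shown to grow along a path at least as fast as a divergent product. In \cite[Theorem 4.2]{Woj11} this method is refined so that only outward edges are counted. The shortest published proof known to us is due to Huang \cite[Theorem 5.6]{Hua11}. It takes a few lines once Khas'minskii's criterion is available. That criterion is derived there from the weak Omori--Yau maximum principle, which rests in turn on the characterization by $\lambda$-harmonic functions. For the corresponding Lyapunov function criteria for Markov chains see \cite{Che15}.

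Our proof, given in the third section, needs no intermediate characterization or criterion. Heat which has been lost by time $t$ has crossed every large sphere. The amount which crosses the $r$-th sphere is at most $M(r)$ times the time integral of the heat on that sphere, and these integrals add up to at most $t$. The loss multiplied by a tail of $\sum_r 1/M(r)$ is therefore at most $t$, so the loss is zero. All that is used about the heat kernel is that it is a non-negative fundamental solution of mass at most one. So that nothing has to be quoted, the second section recalls its construction with full proofs.

The idea of this computation is due to Feller, who used it for pure birth processes \cite[Chapter XVII, Section 4]{Fel68}; see \cite{ReuLed53} for birth and death processes. Our contribution is to observe that it applies to an arbitrary graph, with spheres in place of states. No symmetry and no comparison with a one-dimensional process is required, because the heat flowing inward enters with a favorable sign. The recent papers \cite{GHHS26, DHLZ26} are related in spirit: they weigh the lost mass against the total mass of a resolvent, and obtain capacity and volume criteria by considerably finer estimates.

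We then retain the inward flow in the same identity to obtain the incompleteness criterion of \cite{Woj09}, in the sharper form found by Huang. This shows that the main theorem is optimal on model trees. The last section, which is independent of the heat kernel, treats the condition in \cite{Woj09} for the absence of essential spectrum. There we follow the strategy of Bonnefont and Gol\'enia \cite{BonGol15} of bounding the Laplacian below by a multiplication operator, and we claim no new idea.

\section{The Heat Kernel}
\subsection{Preliminaries}
Throughout, $G$ is an infinite, connected, locally finite simple graph with vertex set $V$. We write $x\sim y$ for adjacent vertices and $m(x)$ for the number of neighbors of $x$. The \emph{Laplacian} of $f:V\to\mathbf{R}$ is
\[ \Delta f(x)=\sum_{y\sim x}\big(f(x)-f(y)\big). \]
A \emph{solution of the heat equation} is a function $u$ on $V\times[0,\infty)$, differentiable in time, with $\Delta u+\partial_t u=0$.

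Fix a vertex $x_0$ and let $r(x)$ be the distance from $x_0$ to $x$. The spheres $S_r=\{x \mid r(x)=r\}$ and the balls $B_r=\{x \mid r(x)\le r\}$ are finite and non-empty. For $x\in S_r$ let $m_{\pm1}(x)$ be the number of neighbors of $x$ in $S_{r\pm1}$, where $S_{-1}=\emptyset$, and put
\[ M(r)=\max_{x\in S_r}m(x), \qquad \ov{m}_{+1}(r)=\max_{x\in S_r}m_{+1}(x). \]
Thus $1\le \ov{m}_{+1}(r)\le M(r)$.

When $\Delta f$ is summed over $B_r$, the two contributions of each edge inside $B_r$ cancel. Only the edges from $S_r$ to $S_{r+1}$ remain, so that
\begin{equation}\label{flux}
\sum_{y\in B_r}\Delta f(y)=\sum_{y\in S_r}m_{+1}(y)f(y)-\sum_{y\in S_{r+1}}m_{-1}(y)f(y).
\end{equation}

\subsection{Construction of the Heat Kernel}
The construction by exhaustion is standard \cite{Dod83, Woj09, Web10} and involves no assumption on the valence. Let $\Delta_R$ be the symmetric matrix indexed by $B_R$ whose $(x,y)$ entry is $m(x)$ if $x=y$, is $-1$ if $x\sim y$, and is $0$ otherwise. Let $p^R_t(x,y)$ be the $(x,y)$ entry of $e^{-t\Delta_R}$, extended by zero when $x$ or $y$ lies outside $B_R$.

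\begin{proposition}\label{kernel}
As $R\to\infty$, $p_t^R(x,y)$ increases to a limit $p_t(x,y)$ such that:
\begin{enumerate}
\item[1)] $p_t(x,y)\ge p_t^R(x,y)\ge0$ and $\sum_{y\in V}p_t(x,y)\le1$.
\item[2)] $(y,t)\mapsto p_t(x,y)$ solves the heat equation, and $p_0(x,\cdot)=\delta_x$.
\item[3)] Every non-negative solution $w$ of the heat equation satisfies
\[ w(x,t)\ge\sum_{y\in V}p_t(x,y)w(y,0). \]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ be the largest valence in $B_{R+1}$. The matrix $aI-\Delta_{R+1}$ has non-negative entries and contains $aI-\Delta_R$ as a principal submatrix. Expanding $e^{-t\Delta_R}=e^{-at}e^{t(aI-\Delta_R)}$ in powers of $aI-\Delta_R$, and likewise for $R+1$, gives $0\le p_t^R\le p_t^{R+1}$.

Integrating $\partial_t e^{-t\Delta_R}=-\Delta_Re^{-t\Delta_R}$ shows that, for $x,y\in B_R$,
\begin{equation}\label{integrated}
\delta_x(y)-p_t^R(x,y)=\Delta g^R(y), \quad\text{where}\quad g^R(y)=\int_0^tp_s^R(x,y)\,ds.
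\end{equation}
Since $g^R$ vanishes on $S_{R+1}$, the sum of (\ref{integrated}) over $y\in B_R$ is non-negative by (\ref{flux}). Hence the limit is finite and 1) holds. By monotone convergence, (\ref{integrated}) holds on all of $V$ with $p$ in place of $p^R$. This equation shows that $p$ is continuous in $t$, then that it is continuously differentiable, and 2) follows.

For 3), let $w_R(s)$ be the restriction of $w(\cdot,s)$ to $B_R$. The value of $\partial_s w_R+\Delta_Rw_R$ at $y$ is the sum of $w$ over the neighbors of $y$ outside $B_R$, which is non-negative. Each entry of $e^{-(t-s)\Delta_R}w_R(s)$ is therefore non-decreasing for $0\le s\le t$. Compare $s=t$ with $s=0$ and let $R\to\infty$.
\end{proof}

By 2) and 3), $p$ is the least non-negative fundamental solution of the heat equation. It is thus the \emph{heat kernel} in the sense of \cite{Woj09}.

\section{Stochastic Completeness}
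\subsection{General Graphs}
We write $P_t\one(x)=\sum_{y\in V}p_t(x,y)$ for the heat which remains at time $t$ from a unit placed at $x$.

\begin{definition}
$G$ is \emph{stochastically complete} if $P_t\one(x)=1$ for all $x\in V$ and $t>0$, and \emph{stochastically incomplete} otherwise.
\end{definition}

\begin{theorem}\label{main}
If $\sum_{r=0}^\infty 1/M(r)=\infty$ or, more generally, if
\[ \sum_{r=0}^\infty\frac1{\ov{m}_{+1}(r)}=\infty, \]
then $G$ is stochastically complete.
\end{theorem}

\begin{remark}
The statement with $M(r)$ is \cite[Theorem 3.4]{Woj09} and the one with $\ov{m}_{+1}(r)$ is \cite[Theorem 4.2]{Woj11}. The proof below uses only (\ref{flux}) and parts 1) and 2) of Proposition \ref{kernel}. In particular, it needs neither the semigroup property nor the minimality of $p$.
\end{remark}

\begin{proof}
Fix $x\in V$ and $t>0$, and let $g(y)=\int_0^tp_s(x,y)\,ds$. Then $g\ge0$ and $\sum_{y\in V}g(y)\le t$, while the heat equation gives $\Delta g=\delta_x-p_t(x,\cdot)$. By (\ref{flux}), for every $r\ge r(x)$,
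\[ 1-P_t\one(x)\ \le\ 1-\sum_{y\in B_r}p_t(x,y)\ =\ \sum_{y\in B_r}\Delta g(y)\ \le\ \ov{m}_{+1}(r)\sum_{y\in S_r}g(y). \]
Divide by $\ov{m}_{+1}(r)$ and sum over $r$. As the spheres are disjoint,
\[ 0\ \le\ \big(1-P_t\one(x)\big)\sum_{r=r(x)}^N\frac1{\ov{m}_{+1}(r)}\ \le\ \sum_{y\in V}g(y)\ \le\ t \]
for all $N\ge r(x)$. The series diverges, so $P_t\one(x)=1$.
\end{proof}

Uniqueness for the heat equation follows in the usual way.

\begin{corollary}
Under the hypothesis of Theorem \ref{main}, two bounded solutions of the heat equation with the same initial values coincide.
\end{corollary}

\begin{proof}
Let $u$ be their difference, scaled so that $|u|\le1$. Both $1+u$ and $1-u$ are non-negative solutions with initial value $1$. Part 3) of Proposition \ref{kernel} gives $1\pm u(x,t)\ge P_t\one(x)=1$, so $u=0$.
\end{proof}

In the proof of Theorem \ref{main} we discarded the last sum in (\ref{flux}). When that sum is small, the identity can be used in the opposite direction. The next result is \cite[Theorem 5.8]{Hua11}. It contains \cite[Theorem 3.6]{Woj09}, in which $\eta(r)$ is replaced by the upper bound $\max_{S_r}m_{-1}/\min_{S_r}m_{+1}$.

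\begin{theorem}\label{incomplete}
If $m_{+1}(x)>0$ for all $x$ and $\eta(r)=\max_{x\in S_r} m_{-1}(x)/m_{+1}(x)$ satisfies
\[ \sum_{r=1}^\infty\eta(r)<\infty, \]
then $G$ is stochastically incomplete.
\end{theorem}

\begin{proof}
Take $x=x_0$ in (\ref{integrated}) and put $F_r=\sum_{y\in S_r}m_{+1}(y)g^R(y)$. For $0\le r\le R$ the sum of (\ref{integrated}) over $B_r$ is at most $1$, so (\ref{flux}) gives
\[ F_r\le 1+\eta(r+1)F_{r+1}. \]
Starting from $F_{R+1}=0$, downward induction yields
\[ F_r\le\prod_{j>r}\big(1+\eta(j)\big)\le C, \quad\text{where}\quad C=\prod_{j\ge1}\big(1+\eta(j)\big)<\infty. \]
Now $1\le m_{+1}(x_0)$, and $1\le m_{-1}\le\eta(r)m_{+1}$ on $S_r$ for $r\ge1$. Hence
\[ \sum_{y\in V}g^R(y)\le F_0+\sum_{r=1}^R\eta(r)F_r\le C\Big(1+\sum_{r=1}^\infty\eta(r)\Big). \]
Letting $R\to\infty$, we find that $\int_0^tP_s\one(x_0)\,ds$ is bounded independently of $t$. On a stochastically complete graph this integral equals $t$.
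\end{proof}

\subsection{Model Trees}
Given positive integers $n(0),n(1),\dots$, the \emph{model tree} $T_n$ is the tree with root $x_0$ in which each vertex of $S_r$ has exactly $n(r)$ neighbors in $S_{r+1}$. On these trees the condition of Theorem \ref{main} is also necessary \cite[Corollary 3.10]{Woj09}.

\begin{corollary}
Stochastic completeness of $T_n$ is equivalent to
\[ \sum_{r=0}^\infty\frac1{n(r)}=\infty. \]
\end{corollary}

\begin{proof}
Here $\ov{m}_{+1}(r)=n(r)$ and, for $r\ge1$, $\eta(r)=1/n(r)$. Apply Theorem \ref{main} if the series diverges and Theorem \ref{incomplete} if it converges.
\end{proof}

\section{Essential Spectrum}
\subsection{Lower Bounds}
Let $\la\cdot,\cdot\ra$ be the inner product of $\ell^2(V)$. For finitely supported $f$, the quantity $\la\Delta f,f\ra$ is the sum of $(f(x)-f(y))^2$ over all edges $\{x,y\}$. The following inequality contains both bounds of \cite[Theorem 4.3]{Woj09}, which are obtained there from the Cheeger inequality of \cite{DodKen86}. From the proof of that inequality we borrow only the factorization of a difference of squares.

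\begin{lemma}\label{lower}
Let $A\subset V$ and $c>0$, and suppose that $m_{+1}-m_{-1}\ge c\,m$ outside $A$. Then every finitely supported $f$ which vanishes on $A$ satisfies
\begin{equation}\label{hardy}
\la\Delta f,f\ra\ge\frac{c^2}2\sum_{x\in V}m(x)f(x)^2.
\end{equation}
\end{lemma}

\begin{proof}
For real $a$ and $b$, expanding $\big((a-b)-\frac c2(a+b)\big)^2\ge0$ and using $(a+b)^2\le2(a^2+b^2)$ gives
\[ (a-b)^2\ge c(a^2-b^2)-\frac{c^2}2(a^2+b^2). \]
Put $a=f(x)$ and $b=f(y)$, and sum over the edges with $r(y)=r(x)+1$. This yields
\[ \la\Delta f,f\ra\ge c\sum_{V}(m_{+1}-m_{-1})f^2-\frac{c^2}2\sum_{V}(m_{+1}+m_{-1})f^2. \]
The hypothesis and the bound $m_{+1}+m_{-1}\le m$ complete the proof.
\end{proof}

\subsection{Essential Spectrum}
The Laplacian on finitely supported functions is essentially self-adjoint in $\ell^2(V)$ \cite{Woj07, Web10}. We recall the reason. As the operator is symmetric and non-negative, it suffices to exclude a non-zero $f\in\ell^2(V)$ with $\Delta f=-f$. After a change of sign such an $f$ attains a positive maximum, and at that vertex $\Delta f\ge0>-f$, which is absurd. We denote the self-adjoint closure by $\Delta$ as well. The last result is \cite[Theorem 4.5]{Woj09}.

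\begin{theorem}
If $m_{+1}-m_{-1}\ge c\,m$ on $V$ for some $c>0$, and if $m(x)\to\infty$ as $r(x)\to\infty$, then the essential spectrum of $\Delta$ is empty.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lower} with $A=\emptyset$. By approximation in the graph norm and Fatou's lemma, (\ref{hardy}) holds on the whole domain of $\Delta$. If $\lambda$ is in the essential spectrum, Weyl's criterion provides an orthonormal sequence $f_i$ in this domain with $\|\Delta f_i-\lambda f_i\|\to0$. An orthonormal sequence tends to zero pointwise, so $\sum_{x\notin B_r}f_i(x)^2\to1$ for every $r$. Therefore
\[ \lambda=\lim_{i\to\infty}\la\Delta f_i,f_i\ra\ge\frac{c^2}2\inf_{x\notin B_r}m(x) \]
for every $r$. The right side tends to infinity with $r$, a contradiction.
\end{proof}

\end{document}
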